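\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{obs}[lemma]{Observation}
\newtheorem{coll}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{in}
\DeclareMathOperator{\out}{out}
\numberwithin{equation}{section}

\title{Growth and the finite basis problem for Hecke--Kiselman monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The oriented graphs and the unoriented graphs $\Theta$ whose Hecke--Kiselman monoid $\HK_\Theta$ has a finite basis of identities are determined. This answers a question of Ashikhmin, Volkov and Zhang for these two classes. In particular, if an oriented graph has a cycle or a path on four vertices, then $\HK_\Theta$ is finitely based exactly when its algebra has infinite Gelfand--Kirillov dimension. The proof rests on a new criterion, which rules out a finite basis when the relatively free monoids grow slowly. The criterion also shows that, for $n\geq 4$ and every field, the monoid of upper triangular $n\times n$ matrices with diagonal entries $0$ and $1$ is not finitely based. This completes the solution of the finite basis problem for these monoids in characteristic zero.
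\end{abstract}

\section{Introduction}

Let $\Theta$ be a finite directed graph without loops or multiple arrows. A pair of opposite arrows is called an edge. The graph is oriented if it has no edges, and unoriented if every arrow is part of an edge. Ganyushkin and Mazorchuk \cite{gm} introduced the monoid $\HK_\Theta$ generated by the vertices of $\Theta$, subject to the relations $x^2=x$ and
\begin{itemize}
\item[(i)] $xy=yx$, if there is no arrow between $x$ and $y$,
\item[(ii)] $xyx=yxy$, if $x$ and $y$ are joined by an edge,
\item[(iii)] $xyx=yxy=xy$, if $x\to y$ is an arrow and $y\to x$ is not.
\end{itemize}

Unoriented graphs give the $0$--Hecke monoids of simply laced Coxeter groups. Oriented graphs give, among others, the Catalan and the Kiselman monoids.

A monoid is finitely based if all its identities follow from finitely many of them. Ashikhmin, Volkov and Zhang \cite[Question~2]{avz} asked for necessary and sufficient conditions on $\Theta$ under which $\HK_\Theta$ is finitely based. They found the answer for acyclic oriented graphs with a path through all the vertices. It follows from later work of Sapir and Volkov \cite{sv}, extended in \cite{gsv}, that a \emph{finite} monoid $\HK_\Theta$ is not finitely based if $\Theta$ has a path on four vertices. These results say nothing about oriented graphs with a cycle, or about affine Coxeter groups, because the monoids are then infinite. For oriented graphs it is known when there are any identities at all.

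\begin{theorem}[\cite{mo,w2}]\label{alt}
For an oriented graph $\Theta$, each of the following statements implies the others.
\begin{itemize}
\item[(1)] No two different cycles of $\Theta$ are connected by an oriented path of length $\geq 0$.
\item[(2)] The monoid algebra of $\HK_\Theta$ has finite Gelfand--Kirillov dimension.
\item[(3)] $\HK_\Theta$ has no free submonoid of rank $2$.
\item[(4)] $\HK_\Theta$ satisfies a nontrivial identity.
\end{itemize}
\end{theorem}

In Theorem~\ref{main} we answer the question of \cite{avz} for all oriented graphs and for all unoriented graphs. For graphs in which both (ii) and (iii) occur we obtain only a sufficient condition for the absence of a finite basis (Corollary~\ref{mixed}), and the general question remains open for them. In Section~\ref{tri} the same method settles a problem on triangular matrices.

The main idea comes from Wiertel's computation of the dimension in (2), see \cite{w1}. She observed that a source or a sink occurs at most once in a reduced word and, by induction along paths, that every vertex off the cycles occurs a bounded number of times. These occurrences cut the word into boundedly many pieces that run around the cycles, and counting the pieces gives the degree of growth. We cut words in \emph{variables} in the same way, for all substitutions at once. This bounds the growth of the relatively free monoids of $\HK_\Theta$, uniformly in the rank. We then show that a finite basis would force faster growth. For this we use the sparse words of \cite{sv,gsv}. Those papers construct an explicit identity whose short patterns are all sparse, using the finiteness of the monoid. Here such an identity is found by counting. A different test for infinite semigroups, based on Zimin words, was given in \cite{achlv}.

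\section{Preliminaries}

The set of letters of a word $w$ is denoted by $\supp(w)$, and $|w|_z$ is the number of occurrences of $z$ in $w$. A letter $z$ is linear in $w$ if $|w|_z=1$. A subword of $w$ is a subsequence of its letters, and a factor is a subword formed by consecutive letters.

A monoid $M$ satisfies the identity $u\approx v$ if $\theta(u)=\theta(v)$ for every substitution $\theta$ of elements of $M$ for the variables. Bases of identities are understood in the semigroup sense; the monoid sense gives the same notion of a finitely based monoid, see \cite[Section~2]{avz}. We say that $M$ has infinite axiomatic rank if its identities have no basis in a bounded number of variables. Such a monoid is not finitely based. A monoid with a free submonoid of rank $2$ has only trivial identities, so it is finitely based. A word $u$ is an isoterm for $M$ if $M$ satisfies $u\approx v$ only for $v=u$.

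The \emph{$M$-class} of a word $u$ consists of all $v$ such that $M$ satisfies $u\approx v$. Let $d_M(k,L)$ be the number of $M$-classes of words of length at most $L$ in $k$ fixed variables. Thus $d_M(k,\cdot)$ is the growth function of the free monoid of rank $k$ in the variety generated by $M$.

\begin{defi}
A monoid $M$ is \emph{thin} if there is a constant $C$ such that $d_M(k,L)\leq (L+1)^{C^k}$ for all $k,L\geq 1$.
\end{defi}

Submonoids, homomorphic images and finite direct products of thin monoids are thin. A finite monoid is thin, since $d_M(k,L)\leq |M|^{|M|^k}$.

By a subgraph of $\Theta$ we mean any graph obtained by deleting vertices and arrows, where one may delete just one arrow of an edge. Paths have distinct vertices and follow the arrows. We use two well-known consequences of the defining relations.
\begin{itemize}
\item[(H1)] If $\Phi$ is a subgraph of $\Theta$, then sending the deleted vertices to $1$ maps $\HK_\Theta$ onto $\HK_\Phi$. Moreover, $\HK_\Theta$ is the direct product of the monoids of the connected components of $\Theta$.
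\item[(H2)] If no arrow leads from a letter of $w$ to $x$, then $xwx=xw$ in $\HK_\Theta$. If no arrow leads from $x$ to a letter of $w$, then $xwx=wx$.
\end{itemize}
For instance, the first part of (H2) follows by induction on $|w|$, because $xyx=xy$ for every letter $y$ of $w$.

Write $u\sim_m v$ if $u$ and $v$ have the same subwords of length at most $m$, and let $J_m$ be the set of all identities $u\approx v$ with $u\sim_m v$. The next theorem collects results of Volkov, Blanchet-Sadri and Simon, as presented in \cite[Sections~2 and~3]{avz}.

\begin{theorem}\label{simon}
Let $m\geq 1$.
\begin{itemize}
\item[(a)] $J_m$ is the set of identities of the Catalan monoid, that is, of $\HK_\Theta$ for the oriented path $\Theta$ on $m$ vertices. It has a finite basis if $m\leq 3$.
\item[(b)] If $u\sim_m v$, then $u$ can be turned into $v$ by finitely many replacements of factors
\begin{equation}\label{move}
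u_i\cdots u_1v_1\cdots v_j\ \longleftrightarrow\ u_i\cdots u_1\,y\,v_1\cdots v_j .
\end{equation}
Here $i,j\geq 0$ and $i+j\geq m$, the letter $y$ occurs in each $u_s$ and each $v_s$, and $\supp(u_1)\subseteq\dots\subseteq\supp(u_i)$, $\supp(v_1)\subseteq\dots\subseteq\supp(v_j)$.
\end{itemize}
\end{theorem}

We also need some standard facts on Coxeter groups. All Dynkin diagrams below are simply laced.

\begin{theorem}\label{cox}
Let $\Theta$ be unoriented, and let $W$ be its Coxeter group, with length function $\ell$.
\begin{itemize}
\item[(a)] $\HK_\Theta$ is the set $W$ with the product $*$ such that, for a vertex $x$, we have $g*x=gx$ if $\ell(gx)>\ell(g)$ and $g*x=g$ otherwise. The element of $\HK_\Theta$ represented by a word $w$ is $\geq g$ in the Bruhat order if and only if some reduced word for $g$ is a subword of $w$ \cite[Lemma~3.4]{km}.
\item[(b)] The reduced words form a regular language, and so do the lexicographically least reduced words of the elements of $W$ \cite{bh}.
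\item[(c)] If every component of $\Theta$ is a Dynkin or an extended Dynkin diagram, then $W$ has an abelian normal subgroup of finite index. Otherwise $W$ has exponential growth \cite{dlh}.
\item[(d)] If $W$ is a symmetric group, each element is determined by the set of bigrassmannian elements below it in the Bruhat order \cite{ls}. These are the elements with exactly one left and exactly one right descent.
\end{itemize}
\end{theorem}

Following \cite{sv}, call a word $s$ \emph{sparse} if between any two occurrences of the same letter there is a letter that is linear in $s$. The following property is a convenient way to recognize that sparse words are isoterms.

\begin{defi}\label{win}
A monoid $M$ \emph{reads windows} if the following holds for every identity of $M$ of the form
\begin{equation}\label{window}
u_0\,t\,u_1\,t'\,u_2\approx v_0\,t\,v_1\,t'\,v_2,
\end{equation}
where $t\neq t'$ are variables that occur in none of the words $u_i,v_i$. The words $u_1$ and $v_1$ have the same support and the same linear letters, and their linear letters come in the same order.
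\end{defi}

If a submonoid or a homomorphic image of $M$ reads windows, then so does $M$.

\begin{obs}\label{iso}
If $M$ reads windows, then every sparse word is an isoterm for $M$.
\end{obs}
\begin{proof}
Let $s$ be sparse and let $M$ satisfy $s\approx s'$. Then $M$ satisfies $tst'\approx ts't'$ for new variables $t,t'$. So $s$ and $s'$ have the same linear letters in the same order. Hence
$$tst'=t_0s_1t_1\cdots s_rt_r,\qquad ts't'=t_0s'_1t_1\cdots s'_rt_r,$$
where $t_0,\dots,t_r$ are all the linear letters of either word. As $s$ is sparse, no letter is repeated in $s_i$. Definition~\ref{win}, applied to the pair $t_{i-1},t_i$, gives $s'_i=s_i$.
\end{proof}

\section{The main result}

We first bound the growth from above. The starting case includes the cycles.

\begin{lemma}\label{affine}
If $\Theta$ is an unoriented Dynkin or extended Dynkin diagram, then $\HK_\Theta$ is thin.
\end{lemma}
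\begin{proof}
We use Theorem~\ref{cox}. Let $A$ be an abelian normal subgroup of finite index in $W$. Choose coset representatives, including $1$, and write each $g\in W$ as $g=a(g)r(g)$, where $a(g)\in A$ and $r(g)$ is the representative of $Ag$. Let $T(g)$ be the set of words $w$ such that a reduced word for $g$ followed by $w$ is reduced. Since the reduced words form a regular language, there are finitely many sets $T(g)$. So the pairs $q(g)=(T(g),r(g))$ form a finite set $Q$.

Let $x$ be a vertex. If $x\notin T(g)$, then $g*x=g$. Otherwise $g*x=gx$, and
$$T(gx)=\{w: xw\in T(g)\},\qquad a(g)^{-1}a(gx)=r(g)\,x\,r(gx)^{-1}.$$
Hence $q(g*x)$ and $a(g)^{-1}a(g*x)$ depend only on $q(g)$ and $x$. By induction on length, every $h\in\HK_\Theta$ defines a map $\tau_h\colon Q\to Q$ and elements $\gamma(q,h)\in A$ such that
$$q(g*h)=\tau_h(q(g)),\qquad a(g*h)=a(g)\,\gamma(q(g),h)\qquad\text{for all } g\in W.$$

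Let $X$ be a set of $k$ variables and let $w=z_1\cdots z_n$ be a word over $X$ with $n\leq L$. For a map $\tau\colon X\to Q^Q$, put $q_0=q(1)$ and $q_i=\tau(z_i)(q_{i-1})$. Record the last state $q_n$ and the numbers
$$n_\tau(q,z)=|\{i : q_{i-1}=q,\ z_i=z\}|,\qquad q\in Q,\ z\in X.$$
Given a substitution $\theta$, take $\tau(z)=\tau_{\theta(z)}$. Then $q_n$ determines $r(\theta(w))$. As $A$ is abelian,
$$a(\theta(w))=\prod_{q,z}\gamma(q,\theta(z))^{n_\tau(q,z)}.$$
So the records for all $\tau$ determine the class of $w$. There are $|Q|^{|Q|k}$ maps $\tau$, and each has at most $|Q|(L+1)^{|Q|k}$ possible records. This gives a bound of the required form.
\end{proof}

A vertex is a source if no arrow ends in it, and a sink if no arrow starts in it. The next lemma is the analogue, for words in variables, of the cutting argument of \cite{w1}.

\begin{lemma}\label{cut}
Let $\Phi$ be obtained from $\Theta$ by deleting a source or a sink $x$. If $\HK_\Phi$ is thin, then so is $\HK_\Theta$.
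\end{lemma}
\begin{proof}
Assume that $x$ is a source. The case of a sink is symmetric, with last occurrences in place of first ones. For a word $w$ in $k$ variables and $z\in\supp(w)$, write $w=w'_z\,z\,w''_z$ with $z\notin\supp(w'_z)$. Record the list of the letters of $w$ in the order of their first occurrences, and the $\HK_\Phi$-classes of $w$ and of all the words $w'_z$ and $w''_z$. We claim that this record determines the $\HK_\Theta$-class of $w$.

Let $\theta$ substitute words in the vertices of $\Theta$ for the variables, and let $\bar\theta(z)$ be $\theta(z)$ with all letters $x$ erased. The relations of $\HK_\Phi$ hold in $\HK_\Theta$. So, for any word $u$, the value of $\bar\theta(u)$ in $\HK_\Theta$ depends only on the $\HK_\Phi$-class of $u$.

If $x$ does not occur in $\theta(w)$, then $\theta(w)=\bar\theta(w)$. Otherwise let $z$ be the first variable in the list such that $x$ occurs in $\theta(z)$. Then $x$ does not occur in $\theta(w'_z)$. By (H2), all occurrences of $x$ after the first one may be erased. Therefore
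$$\theta(w)=\bar\theta(w'_z)\,\theta(z)\,\bar\theta(w''_z)\quad\text{in }\HK_\Theta .$$
The list and $\theta$ determine which case occurs and which variable $z$ is chosen. This proves the claim. Consequently,
$$d_{\HK_\Theta}(k,L)\leq (k+1)!\;d_{\HK_\Phi}(k,L)^{2k+1}.$$
Since $(k+1)!\leq 2^{4^k}$ and $2k+1\leq 3^k$, a constant $C$ for $\HK_\Phi$ gives the constant $3C+4$ for $\HK_\Theta$.
\end{proof}

The \emph{core} of $\Theta$ is the graph, possibly empty, that is left when sources and sinks are deleted one at a time for as long as possible.

\begin{coll}\label{thin}
Assume that every connected component of the core of $\Theta$ either has a finite Hecke--Kiselman monoid or is a subgraph of an unoriented Dynkin or extended Dynkin diagram. Then $\HK_\Theta$ is thin. In particular, this holds for every oriented graph satisfying condition (1) of Theorem~\ref{alt}.
\end{coll}
\begin{proof}
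The monoid of the core is thin by (H1) and Lemma~\ref{affine}. Now restore the deleted vertices one at a time and apply Lemma~\ref{cut}.

Let $\Theta$ be oriented and satisfy (1). Any arrow of the core can be extended backwards until a cycle is reached, and also forwards until a cycle is reached. By (1) these two cycles coincide. So the arrow lies on a closed walk, and hence on a cycle. Different cycles are disjoint, again by (1). Thus the core is a disjoint union of oriented cycles. A cycle of length $n$ is a subgraph of the diagram $\widetilde A_{n-1}$.
\end{proof}

We turn to the lower bound, for which we need isoterms.

\begin{lemma}\label{reads}
The monoid $\HK_\Theta$ reads windows if $\Theta$ has one of the following subgraphs:
\begin{itemize}
\item[(a)] an oriented path $y_1\to y_2\to y_3\to y_4$,
\item[(b)] an oriented triangle $y_1\to y_2\to y_3\to y_1$,
\item[(c)] an unoriented star with centre $c$ and three leaves $y_1,e,f$.
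\end{itemize}
\end{lemma}
\begin{proof}
By (H1) we may assume that $\Theta$ is one of these graphs. In cases (b) and (c) put $y_4=y_1$. In cases (a) and (b) let $R=\{y_2y_3\}$, $\alpha=y_2$ and $\beta=y_3$. In case (c) let $R=\{cefc,\,cfec\}$, $\alpha=c$ and $\beta=efc$. In each case $\alpha\beta\in R$, while $\beta\alpha$ has no subword in $R$. Let $P=y_1Ry_4$.

We claim that the defining relations preserve the property of having a subword in $P$. Suppose that $p\in P$ is embedded in a word, and that a factor $g$ of this word is replaced by $g'$ according to a relation. The part of $p$ lying in $g$ is a factor $p_0$ of $p$. Any three consecutive letters of $p$ are distinct, and $g$ involves at most two letters. So $p_0$ is empty, a letter, or $xy$ with $x\neq y$. If $|p_0|\leq 1$, then $p_0$ is a subword of $g'$. If $p_0=xy$ and $x\to y$ is an arrow, then $p_0$ is a subword of every side of the relation (ii) or (iii) between $x$ and $y$. The only remaining possibility is $\{x,y\}=\{e,f\}$. Then $g'=yx$, and $P$ is closed under this exchange. The claim follows.

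Consider an identity \eqref{window} of $\HK_\Theta$. Substitute $y_1$ for $t$ and $y_4$ for $t'$, and substitute words not containing $y_1$ or $y_4$ for the other variables. The image of the left side has a subword in $P$ exactly when the image of $u_1$ has a subword in $R$, and similarly on the right. Hence the image of $u_1$ has a subword in $R$ if and only if the image of $v_1$ does.

We apply this three times, sending all variables that are not mentioned to the empty word. The substitution $z\mapsto\alpha\beta$ tests whether $z$ occurs. The substitution $z\mapsto\beta\alpha$ tests whether $z$ occurs at least twice. For two linear letters $z,z'$, the substitution $z\mapsto\alpha$, $z'\mapsto\beta$ tests whether $z$ precedes $z'$.
\end{proof}

Next we construct a large family of words to which no identity in few variables can be applied. Fix $N\geq 1$ and an even number $h\geq 2$, and put
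\begin{equation}\label{par}
D=Nh,\qquad k=2D,\qquad L=D^{h/2}.
\end{equation}
Let $\mathcal F$ be the set of words $w$ of length $L$ in $k$ fixed variables such that
\begin{itemize}
\item[(A)] no letter is repeated in a factor of $w$ of length at most $D$,
\item[(B)] no word of length $h$ occurs as a factor of $w$ at two different positions.
\end{itemize}

\begin{lemma}\label{family}
We have $|\mathcal F|\geq 2^{L-1}$. Moreover, let $s$ be a word in at most $N$ variables, and let $\varphi$ substitute nonempty words for the variables. If $\varphi(s)$ is a factor of a word of $\mathcal F$, then $s$ is sparse.
\end{lemma}
\begin{proof}
Build a word from left to right, choosing each letter uniformly among those different from the preceding $D-1$ letters (or from all preceding letters, if there are fewer). At each step the number of choices exceeds $D$ and does not depend on the earlier choices. So there are at least $D^L$ words satisfying (A), and the process gives the uniform distribution on them.

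Fix positions $i<j\leq L-h+1$. For $0\leq r<h$, given all earlier letters, the letter at position $j+r$ equals the letter at position $i+r$ with probability at most $1/D$. So the factors of length $h$ starting at $i$ and at $j$ coincide with probability at most $D^{-h}$. There are fewer than $L^2/2=D^h/2$ pairs $i<j$. Hence (B) holds with probability at least $1/2$, and $|\mathcal F|\geq D^L/2\geq 2^{L-1}$.

Suppose that $s$ is not sparse. Then $s$ has a factor $zs_1z$ such that no letter of $zs_1$ is linear in $s$. By (B), each of these letters has an image of length less than $h$. So $\varphi(zs_1)$ contains at most $N(h-1)<D$ different letters. On the other hand, $\varphi(zs_1)$ is followed by a second copy of its own first letter. By (A) it has length at least $D$, and its first $D$ letters are distinct. This is a contradiction.
\end{proof}

Comparing the two estimates gives our criterion. For finite monoids it is essentially the main result of \cite{gsv}.

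\begin{theorem}\label{crit}
Let $M$ be a thin monoid for which all sparse words are isoterms. Then $M$ has infinite axiomatic rank.
\end{theorem}
\begin{proof}
Suppose that $M$ has a basis $\Sigma$ of identities in at most $N$ variables each. Let $C$ be a constant witnessing thinness, and use the notation \eqref{par}. For large $h$ we have
$$\frac{L-1}{\log_2(L+1)}\geq\sqrt L=(Nh)^{h/4}>C^{2Nh}=C^k .$$
Then $|\mathcal F|\geq 2^{L-1}>(L+1)^{C^k}\geq d_M(k,L)$. So $M$ satisfies an identity $u\approx v$ with $u,v\in\mathcal F$ and $u\neq v$.

Take a derivation of this identity from $\Sigma$, and consider the first step that changes the word $u$. It replaces a factor $\varphi(s)$ of $u$ by $\varphi(s')$, where $\varphi$ substitutes nonempty words for the variables, $s\neq s'$, and one of $s\approx s'$, $s'\approx s$ lies in $\Sigma$. By Lemma~\ref{family} the word $s$ is sparse. It is therefore an isoterm for $M$, which contradicts $s\neq s'$.
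\end{proof}

Together with Observation~\ref{iso}, this yields the following.

\begin{coll}\label{mixed}
If $\Theta$ satisfies the assumption of Corollary~\ref{thin} and has one of the subgraphs listed in Lemma~\ref{reads}, then $\HK_\Theta$ has infinite axiomatic rank.
\end{coll}

It remains to deal with graphs whose paths are short. The next lemma extends \cite[Theorem~8]{avz}, which covers acyclic graphs with a path through all the vertices.

\begin{lemma}\label{short}
Let $\Theta$ be a nonempty graph which is either oriented and acyclic, or a disjoint union of unoriented paths with at most three vertices. Let $m$ be the largest number of vertices of a path in $\Theta$. Then the set of identities of $\HK_\Theta$ is $J_m$.
\end{lemma}
\begin{proof}
By (H1) and Theorem~\ref{simon}(a), all identities of $\HK_\Theta$ lie in $J_m$. The set $J_m$ is closed under substitutions. So it suffices to show that words $u\sim_m v$ in the vertices are equal in $\HK_\Theta$.

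First let $\Theta$ be oriented and acyclic. Let $\ind(y)$ and $\out(y)$ be the largest numbers of vertices of a path that ends, respectively starts, at $y$. Then $\ind(y)+\out(y)\leq m+1$. So in \eqref{move} we have $\ind(y)\leq i$ or $\out(y)\leq j$. By symmetry, it is enough to prove that
$$u_i\cdots u_1y=u_i\cdots u_1\quad\text{if } y\in\supp(u_1)\subseteq\dots\subseteq\supp(u_i)\text{ and }\ind(y)\leq i .$$
We use induction on $\ind(y)$. Write $u_1=ayb$ with $y\notin\supp(b)$. Suppose that $b=b'y'b''$ with $y'\to y$. Then $\ind(y')<\ind(y)$, so $i\geq 2$ and $\ind(y')\leq i-1$. The $i-1$ words $u_2ayb',u_3,\dots,u_i$ have nested supports containing $y'$. By the inductive hypothesis, this occurrence of $y'$ can be erased. Erasing all such occurrences from right to left, we get $u_i\cdots u_1=u_i\cdots u_2ay\tilde b$, where no arrow leads from a letter of $\tilde b$ to $y$. Now $y\tilde by=y\tilde b$ by (H2), as required.

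In the unoriented case we may assume by (H1) that $\Theta$ is a single path, with vertices $1,\dots,m$. For $m=3$ the bigrassmannian elements are
$$1,\ 2,\ 3,\ 12,\ 21,\ 23,\ 32,\ 123,\ 321,\ 2132=2312,$$
and all their reduced words are displayed. A word has $2132$ or $2312$ as a subword exactly when both $1$ and $3$ occur between its first and its last $2$. This happens exactly when both $212$ and $232$ are subwords. So, by Theorem~\ref{cox}(a) and (d), the element represented by a word is determined by its subwords of length at most $3$. For $m\leq 2$ the bigrassmannian elements have length at most $m$, and the same argument applies.
\end{proof}

We can now state the classification.

\begin{theorem}\label{main}
Let $\Theta$ be a nonempty finite graph.
\begin{itemize}
\item[(1)] If $\Theta$ is oriented, then $\HK_\Theta$ is finitely based if and only if either
\begin{itemize}
\item[(a)] $\Theta$ has no cycle and no path on four vertices, or
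\item[(b)] two different cycles of $\Theta$ are connected by an oriented path of length $\geq 0$.
\end{itemize}
\item[(2)] If $\Theta$ is unoriented, then $\HK_\Theta$ is finitely based if and only if either
\begin{itemize}
\item[(a)] every component of $\Theta$ is of type $A_1$, $A_2$ or $A_3$, or
\item[(b)] some component of $\Theta$ is neither a Dynkin nor an extended Dynkin diagram.
\end{itemize}
\end{itemize}
In the cases (a) the identities of $\HK_\Theta$ form one of the sets $J_1,J_2,J_3$. In the cases (b) they are all trivial. For all other oriented or unoriented graphs, $\HK_\Theta$ has infinite axiomatic rank.
\end{theorem}
\begin{proof}
The cases (a) follow from Lemma~\ref{short} and Theorem~\ref{simon}(a). In case (1b) there is a free submonoid of rank $2$, by Theorem~\ref{alt}.

In case (2b), Theorem~\ref{cox} shows that the lexicographically least reduced words form a regular language of exponential growth. Such a language contains a set $p\{u,v\}^*p'$, where $u\neq v$ are words of the same length; see \cite{syzs}. The words of this set represent distinct elements of $\HK_\Theta$. So $u$ and $v$ generate a free submonoid.

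Assume now that neither (a) nor (b) holds. As (b) fails, $\Theta$ satisfies the assumption of Corollary~\ref{thin}. If $\Theta$ is oriented, the failure of (a) gives a path on four vertices or a cycle, and a cycle is either a triangle or contains such a path. If $\Theta$ is unoriented, the failure of (a) gives a vertex of degree at least $3$, a triangle, or a path on four vertices. So Corollary~\ref{mixed} applies in both cases.
\end{proof}

\section{An application to triangular matrices}\label{tri}

Let $F$ be a field. Denote by $U^0T_n(F)$ the monoid of upper triangular $n\times n$ matrices over $F$ with diagonal entries in $\{0,1\}$, and by $UT_n(F)$ its group of units. In characteristic zero, $U^0T_n(F)$ is known to be finitely based for $n=2$, see the recent survey \cite{hlv}. Volkov \cite{vol} showed that it is not finitely based for $n=3$. To our knowledge the case $n\geq 4$ has remained open; over finite fields it follows from \cite{gsv}.

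\begin{theorem}
Let $n\geq 4$. Then $U^0T_n(F)$ has infinite axiomatic rank for every field $F$. If $F$ has characteristic zero, the same is true of $UT_n(F)$, regarded as a semigroup.
\end{theorem}
\begin{proof}
We first show that $U^0T_n(F)$, and hence $UT_n(F)$, is thin. Fix $k$ variables and consider the regular expressions
$$E=Y_0^*z_1Y_1^*\cdots z_rY_r^*,\qquad 0\leq r<n,$$
where the $z_s$ are variables and the $Y_s$ are sets of variables. Let $\nu_E(w)$ be the number of factorizations $w=w_0z_1w_1\cdots z_rw_r$ with $w_s\in Y_s^*$ for all $s$. For a substitution $\theta$, expanding the matrix product gives
$$\theta(w)_{ij}=\sum_{i=i_0<\dots<i_r=j}\ \sum_{z_1,\dots,z_r}\nu_E(w)\prod_{s=1}^r\theta(z_s)_{i_{s-1}i_s},$$
where $E$ is formed from $z_1,\dots,z_r$ and the sets $Y_s=\{z:\theta(z)_{i_si_s}=1\}$. So the numbers $\nu_E(w)$ determine the class of $w$. There are at most $nk^n2^{kn}$ expressions $E$. On words of length at most $L$, each $\nu_E$ takes at most $(L+1)^n$ values. Thus the monoid is thin, with $C=n^24^n$.

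By Theorem~\ref{crit} and Observation~\ref{iso}, it remains to show that both monoids read windows. Passing to a submonoid, we may assume that $n=4$. Consider an identity \eqref{window}.

As in \cite{gsv}, a partial map $f$ of $\{1,2,3,4\}$ with $f(i)\geq i$ is identified with the matrix in $U^0T_4(F)$ that has $1$ at the positions $(i,f(i))$ and $0$ elsewhere. Send $t$ to the partial map $1\mapsto 2$, and $t'$ to the partial map $3\mapsto 4$. All other variables are sent to maps fixing $1$ and $4$, and to the identity unless stated otherwise. We ask whether the left side of \eqref{window} takes $1$ to $4$.
\begin{itemize}
\item If $z$ takes both $2$ and $3$ to $3$, this happens exactly when $z$ occurs in $u_1$.
\item If $z$ takes $2$ to $3$ and is undefined at $3$, it happens exactly when $z$ is linear in $u_1$.
\item Let $z\neq z'$ be linear in $u_1$. If $z$ acts as in the previous item, while $z'$ fixes $3$ and is undefined at $2$, it happens exactly when $z$ precedes $z'$ in $u_1$.
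\end{itemize}
The same statements hold for the right side and $v_1$. So $U^0T_4(F)$ reads windows.

Now let $F$ have characteristic zero, and let $\binom wp$ be the number of occurrences of $p$ as a subword of $w$. Given $p=p_1\cdots p_r$ with $r\leq 3$, send each variable $z$ to $I+\sum_{i:\,p_i=z}E_{i,i+1}$, where the $E_{i,i+1}$ are matrix units. The entry $(1,r+1)$ of the image of $w$ is then $\binom wp$. So the two sides of an identity of $UT_4(F)$ have the same numbers $\binom wp$ for $|p|\leq 3$. For $w=u_0tu_1t'u_2$ and variables $z,z'\notin\{t,t'\}$ we have
$$\binom{w}{tzt'}=|u_1|_z,\qquad \binom{w}{tzz'}-\binom{w}{t'zz'}=\binom{u_1}{zz'}+|u_1|_z\binom{w}{t'z'}.$$
Hence $|u_1|_z=|v_1|_z$ and $\binom{u_1}{zz'}=\binom{v_1}{zz'}$. So $UT_4(F)$ reads windows.
\end{proof}

\section{An example}

Let $\Theta$ consist of the triangle $x_1\to x_2\to x_3\to x_1$ and two further arrows $y\to x_1$ and $x_2\to y'$. By the formula of \cite{w1}, the algebra of $\HK_\Theta$ has Gelfand--Kirillov dimension $3$. The core of $\Theta$ is the triangle.

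Consider a word $w$ and a substitution $\theta$. Suppose that the first letter $z$ of $w$ whose image contains $y$ comes before the last letter $z'$ whose image contains $y'$. Cut $w=w_0zw_1z'w_2$ at these two places. Two applications of the argument of Lemma~\ref{cut} give
$$\theta(w)=\bar\theta(w_0)\,g\,\bar\theta(w_1)\,g'\,\bar\theta(w_2).$$
Here $\bar\theta$ erases both $y$ and $y'$, the word $g$ is $\theta(z)$ with $y'$ erased, and $g'$ is $\theta(z')$ with $y$ erased. The three factors $\bar\theta(w_i)$ lie in the monoid of the triangle, and they correspond to the three stars counted in \cite{w1}.

To see Lemma~\ref{reads} at work, project onto the triangle and substitute $x_3x_2$ for $z$ and $x_1$ for both $t$ and $t'$. The image of $ztz^2t'z$ has the subword $x_1x_2x_3x_1$, and the image of $ztzt'z$ does not. So $ztzt'z\approx ztz^2t'z$ fails in $\HK_\Theta$.

By Theorem~\ref{main}, $\HK_\Theta$ is not finitely based. The subgraph $x_1\to x_2\to x_3$ gives a finitely based monoid, with the set of identities $J_3$. Adding the arrow $y'\to y$ to $\Theta$ creates a second cycle through $x_1$, and the monoid is again finitely based, now with only trivial identities.

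\end{document}
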